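\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\tN}{\widetilde N}
\newcommand{\crH}{\mathscr H}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gd}{\mathfrak d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\tc}{\mathtt c}
\newcommand{\rc}{\mathring{\mathtt c}}
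\newcommand{\tv}{\mathtt v}
\newcommand{\sd}{\mathrm{sd}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\codim}{codim}

\title[Poincar\'e duality and locally zero cochains]{Poincar\'e duality in intersection homology via locally zero cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N33, 57P10, 57N80}
\keywords{Intersection homology; blown-up cochains; cap product; Poincar\'e duality}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that, on an oriented pseudomanifold, the cap product with the fundamental class is an isomorphism from blown-up intersection cohomology with compact supports to tame intersection homology, for every commutative ring and every perversity. We give a short proof of their theorem.

We define the support of a cochain pointwise and keep the cochains whose support is empty. The cochains attached to the various open sets are then subcomplexes of one complex. The exact sequence formed by the intersection and the sum of two subcomplexes gives both the Mayer--Vietoris sequence and the local computation. Paracompactness is not needed.
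\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

M.~Goresky and R.~MacPherson \cite{GM} introduced intersection homology in order to recover Poincar\'e duality, with rational coefficients, on singular spaces. Over the integers their pairing may fail to be perfect, and Goresky and P.~Siegel \cite{GS} traced this failure to the torsion of the links. G.~Friedman and J.~E.~McClure \cite{FM} later realized the duality by a cap product. Their cochains are the linear duals of intersection chains, so they need a field or a similar control of the torsion \cite[Chapter 8]{Fr}.

D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e removed these restrictions by using blown-up cochains instead. Write $\crH^*_{\ov p,c}$ for blown-up intersection cohomology with compact supports and $\gH_*^{\ov p}$ for tame intersection homology. Their result \cite[Theorem B]{CST}, stated there for paracompact spaces, is the following.

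\begin{maintheorem}
Let $X$ be a pseudomanifold of dimension $n$, oriented over a commutative ring $R$, and let $\ov p$ be any perversity on $X$. For every $k$, the cap product with the fundamental class is an isomorphism
$$\cD\colon \crH^k_{\ov p,c}(X;R)\longrightarrow \gH^{\ov p}_{n-k}(X;R).$$
\end{maintheorem}

The perversity may take arbitrary integer values on the singular strata, and strata of codimension one are allowed. In the setting of Goresky and MacPherson, the target is ordinary intersection homology (Remark~\ref{rem:GM}).

Most of the work in \cite{CST} concerns compact supports. There, a set supports a cochain if the cochain vanishes on every simplex missing that set. This notion is not local, and the Mayer--Vietoris sequence is obtained by passing to a direct limit over all open covers, constructing maps between such limits, and checking exactness on representatives. The cone and the product with $\R$ are computed by two constructions which must then be matched. A further calculation, with a fundamental cycle cut into three pieces, shows that $\cD$ commutes with the connecting maps. Later work has treated the Borel--Moore analogue \cite{ST} and identified the sheaf of blown-up cochains with Deligne's sheaf \cite{CSTsheaf}. We know of no other proof of the Main Theorem in this generality.

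Our proof uses a local notion of support: a point is outside the support of a cochain if the cochain vanishes on a neighborhood of it. The cochains with empty support form an acyclic complex. We do \emph{not} divide by it, so the cap product remains defined. To an open set $U$ we attach the complex $A(U)$ of cochains \emph{on $X$} whose support is a compact subset of $U$. This has three consequences.
\begin{itemize}
\item The Mayer--Vietoris sequence amounts to the two equalities
$$A(U_1)\cap A(U_2)=A(U_1\cap U_2),\qquad A(U_1)+A(U_2)=A(U_1\cup U_2).$$
\item The local computation is the same sequence, used once for each coordinate of a conical chart, including the radial one.
\item The compatibility of $\cD$ with the connecting maps is the Leibniz formula.
\end{itemize}
No direct limit over covers is formed, and no cup product or partition of unity is used. We also do not assume Poincar\'e duality for manifolds, nor the comparison theorem of King and Friedman (\cite{King}, \cite[Section 5.1]{Fr}) with which \cite{CST} concludes.

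Several ideas are borrowed. From \cite{CST} we keep the plan of a Mayer--Vietoris induction, the comparison of a chart with the complement of its lowest stratum, and the splitting of a line into two half-lines. Locally zero cochains and families of supports are classical in Alexander--Spanier cohomology \cite[Chapter 6]{Sp}. The truncation in Lemma~\ref{lem:cut} is the multiplication by a $0$-cochain of \cite[Lemma 10.2]{CSTblow}, which is also used in \cite{CST} and \cite{CSTsheaf}. Lemma~\ref{lem:union} is a form of Bredon's induction on open sets \cite[Section V.9]{Br}.

\medskip
Section~\ref{sec:back} recalls tame intersection homology. Section~\ref{sec:supp} recalls blown-up cochains, establishes the properties of supports (Proposition~\ref{prop:supp}) and carries out the local computation (Proposition~\ref{prop:local}). The duality is proved in Section~\ref{sec:dual} as Theorem~\ref{thm:dual}. The quoted results are collected in Propositions \ref{prop:chains}, \ref{prop:cochains}, \ref{prop:cap} and \ref{prop:fund}. All of them are also inputs of \cite{CST}, and none concerns cochains with compact supports or duality.

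\medskip
Coefficients are taken in a commutative ring $R$ with unit, omitted from the notation. The open cone on a space $L$ is $\rc L=L\times[0,\infty[\,/\,L\times\{0\}$. Its apex is $\tv$ and its radial coordinate is $t$. We set $\rc_rL=\{t<r\}$ and $\rc\,\emptyset=\{\tv\}$.

\section{Background on intersection homology}\label{sec:back}

\subsection{Pseudomanifolds and perversities}

\begin{definition}
A \emph{filtered space} of dimension $n$ is a Hausdorff space $X$ with closed subsets
$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$.
The components of $X_i\setminus X_{i-1}$ are the \emph{strata} of codimension $n-i$, and $X\setminus X_{n-1}$ is the \emph{regular part}. A \emph{perversity} $\ov p$ assigns an integer to each stratum, and $0$ to those of codimension $0$. The pair $(X,\ov p)$ is a \emph{perverse space}.
\end{definition}

Open subsets and products with $\R^i$ carry the induced filtrations and perversities. The complexes defined below are unchanged by a shift of the indices of the filtration, and they are zero for the empty space.

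\begin{definition}
A \emph{pseudomanifold} of dimension $n$ is a filtered space $X$ in which every point of $X_i\setminus X_{i-1}$ has an open neighborhood $V\cong\R^i\times\rc L$ such that
$$V\cap X_{i-1}=\emptyset,\qquad V\cap X_{i+j+1}=\R^i\times\rc L_j\quad(-1\le j\le n-i-1).$$
Here $L$ is a compact pseudomanifold of dimension $n-i-1$ if $i<n$, and $L=\emptyset$ if $i=n$. We call $V$ a \emph{chart of index $i$}.
\end{definition}

A pseudomanifold is locally compact. For a chart $V$ of index $i<n$, we always write
\begin{equation}\label{eq:chart}
W=V\setminus X_i=\{t>0\},\qquad p=\ov p(\R^i\times\{\tv\}).
\end{equation}

\subsection{Tame intersection homology}

A \emph{regular simplex} of a filtered space $X$ is a singular simplex $\sigma\colon\Delta\to X$ with a decomposition $\Delta=\Delta_0*\dots*\Delta_n$, compatible with the order of the vertices, such that $\Delta_n\neq\emptyset$ and $\sigma^{-1}X_j=\Delta_0*\dots*\Delta_j$ for all $j$. If $\Delta_j\ne\emptyset$, the convex set $\sigma^{-1}(X_j\setminus X_{j-1})$ is sent into a single stratum $S_j(\sigma)$. We denote by $\gd\sigma$ the usual boundary of $\sigma$ with its non-regular faces deleted.

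\begin{definition}
A regular simplex $\sigma$ is \emph{$\ov p$-allowable} if
$$\dim(\Delta_0*\dots*\Delta_j)\le\dim\Delta-(n-j)+\ov p(S_j(\sigma))$$
whenever $\Delta_j\neq\emptyset$. The complex $\gC^{\ov p}_*(X)$ consists of the chains $\xi$ such that $\xi$ and $\gd\xi$ are combinations of $\ov p$-allowable regular simplices. Its homology $\gH^{\ov p}_*(X)$ is the \emph{tame intersection homology} of $X$.
\end{definition}

If $U$ is open, $\gC_*^{\ov p}(U)$ consists of the chains of $\gC^{\ov p}_*(X)$ whose simplices lie in $U$.

\begin{proposition}[\cite{CSThom}]\label{prop:chains}
Let $X$ be a pseudomanifold with a perversity $\ov p$.
\begin{enumerate}[\rm (a)]
\item Barycentric subdivision gives a chain map $\sd$ and a homotopy $T$ on $\gC_*^{\ov p}(X)$, with $\mathrm{id}-\sd=\gd T+T\gd$. Each simplex of $\sd\,\xi$ or $T\xi$ lies in the image of a simplex of $\xi$. If a family of open sets covers the simplices of $\xi$, then for all large $m$ each simplex of $\sd^m\xi$ lies in a member of the family.
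\item For open sets $U_1$ and $U_2$, the inclusion $\gC^{\ov p}_*(U_1)+\gC^{\ov p}_*(U_2)\subset\gC^{\ov p}_*(U_1\cup U_2)$ is a quasi-isomorphism. There is thus a Mayer--Vietoris sequence, with connecting map $[\xi_1+\xi_2]\mapsto[\gd\xi_1]$.
\item Let $V$ be a chart of index $i<n$. Then $\gH^{\ov p}_{n-k}(V)=0$ for $k\le i+p+1$, and $\gH^{\ov p}_{n-k}(W)\to\gH^{\ov p}_{n-k}(V)$ is an isomorphism for $k\ge i+p+2$.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are \cite[Proposition 4.1]{CSThom} and the steps of its proof. Part (c) is the cone formula for a link of dimension $n-i-1$, combined with invariance under products with $\R$. See also \cite[Chapter 6]{Fr}.

\section{Blown-up intersection cohomology and supports}\label{sec:supp}

In this section $(Y,\ov p)$ is a perverse space of dimension $n$, and $(X,\ov p)$ is a perverse pseudomanifold of dimension $n$.

\subsection{Definitions}

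The blow-up of a regular simplex $\sigma\colon\Delta\to Y$ is the product $\tc\Delta_0\times\dots\times\tc\Delta_{n-1}\times\Delta_n$, where $\tc\Delta_j$ is the simplex obtained by adding an apex to $\Delta_j$. A \emph{cell over $\sigma$} is a pair $c=(\sigma,P_0\times\dots\times P_n)$, where $P_n=\Delta_n$ and, for $j<n$, either $P_j=\tc\Delta_j$ or $P_j=\Delta_j\ne\emptyset$. Each face of $P_0\times\dots\times P_n$ is a cell over a regular face of $\sigma$.

A \emph{blown-up $k$-cochain} is an $R$-valued function on the cells of dimension $k$, and $\delta$ is the cellular coboundary. This is the definition of \cite{CSTblow} and \cite{CST} read in the dual basis: the cochain which they attach to $\sigma$ is the list of our values on the faces of the blow-up of $\sigma$. In these terms, their condition on perverse degrees is as follows.

\begin{definition}
A cell $c$ is \emph{forbidden} if, for some $j<n$,
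\begin{equation}\label{eq:forbidden}
P_j=\Delta_j\quad\text{and}\quad\dim(P_{j+1}\times\dots\times P_n)>\ov p(S_j(\sigma)).
\end{equation}
The complex $N(Y)=\tN^*_{\ov p}(Y)$ consists of the cochains $\omega$ such that $\omega$ and $\delta\omega$ vanish on all forbidden cells. Its cohomology is $\crH^*_{\ov p}(Y)$. The cochains of $N(Y)$ which restrict to zero on the complement of some compact set form a subcomplex $\tN^*_{\ov p,c}(Y)$, with cohomology $\crH^*_{\ov p,c}(Y)$.
\end{definition}

For an open cover $\cU$ of $Y$, the complex $N^{\cU}(Y)$ is defined like $N(Y)$, using only the simplices which lie in a member of $\cU$.

\begin{proposition}[\cite{CSTblow}]\label{prop:cochains}\leavevmode
\begin{enumerate}[\rm (a)]
\item The restriction $\rho_{\cU}\colon N(Y)\to N^{\cU}(Y)$ has a section and is a quasi-isomorphism. In particular it is onto, with acyclic kernel.
\item Let $O\subset Y$ be open. Let $h_s\colon Y\to Y$, $s\in[0,1]$, be a homotopy which keeps each point in its stratum and satisfies $h_0=\mathrm{id}$, $h_s(O)\subset O$ and $h_1(Y)\subset O$. Then $\crH^*_{\ov p}(Y)\to\crH^*_{\ov p}(O)$ is an isomorphism.
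\item Let $V$ be a chart of index $i<n$ of $X$. Then $\crH^j_{\ov p}(V)=0$ for $j>p$, and $\crH^j_{\ov p}(V)\to\crH^j_{\ov p}(\{t>r\})$ is an isomorphism for $j\le p$ and any $r\ge0$.
\end{enumerate}
\end{proposition}

Part (a) is \cite[Theorem B and Corollary 9.7]{CSTblow}; the section is the map denoted $\varphi_{\cU}$ there. Part (b) is homotopy invariance, which follows in the usual way from functoriality and from the isomorphism $\crH^*_{\ov p}(Y)\cong\crH^*_{\ov p}(Y\times\R)$ \cite[Theorems A and D]{CSTblow}. Part (c) is the cone formula \cite[Theorem E]{CSTblow}, combined with the same isomorphism.

\subsection{Cap product}

The chain $\omega\cap\sigma$ is obtained by taking the Alexander--Whitney cap product in each factor of the blow-up of $\sigma$ and pushing the result down to $\sigma$. We need only the following properties.

\begin{proposition}[{\cite[Section 6]{CSTblow}}]\label{prop:cap}
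The chain $\omega\cap\sigma$ is a combination of faces of $\sigma$, and depends only on the values of $\omega$ on the blow-up of $\sigma$. On the regular part, blown-up cochains are singular cochains and $\cap$ is the usual cap product. The cap product gives a linear map $\tN^k_{\ov p}(Y)\otimes\gC^{\ov 0}_m(Y)\to\gC^{\ov p}_{m-k}(Y)$, and
\begin{equation}\label{eq:leibniz}
\gd(\omega\cap\xi)=\delta\omega\cap\xi+(-1)^k\,\omega\cap\gd\xi.
\end{equation}
\end{proposition}

\subsection{Properties of supports}

\begin{definition}
The \emph{support} of $\omega\in N(Y)$ is the closed set $\supp\omega$ of the points which have no open neighborhood on which $\omega$ restricts to zero. The cochain is \emph{locally zero} if its support is empty.
\end{definition}

We have $\supp\delta\omega\subset\supp\omega$ and $\supp(\omega+\eta)\subset\supp\omega\cup\supp\eta$. The locally zero cochains form the union $J(Y)$ of the kernels of the maps $\rho_{\cU}$. This union is directed by refinement of covers, so Proposition~\ref{prop:cochains}(a) shows that
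\begin{equation}\label{eq:J}
J(Y)\ \text{ is acyclic.}
\end{equation}

For a closed set $F$ and a cell $c$ over $\sigma$, put $g_F(c)=1$ if $\sigma$ sends its first vertex into $F$, and $g_F(c)=0$ otherwise. The \emph{truncation} of a cochain $\omega$ is $\omega_F(c)=g_F(c)\,\omega(c)$. It restricts to $\omega$ on $\Int F$. It restricts to zero on the complement of $F$, and on every open set where $\omega$ does. Hence
\begin{equation}\label{eq:cut}
\supp\omega_F\subset F,\qquad\supp(\omega-\omega_F)\subset\supp\omega\setminus\Int F.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $F\subset U\subset Y$, with $F$ closed in $Y$ and $U$ open. If $\omega\in N(U)$, then $\omega_F\in N(U)$. Moreover, $\omega_F$ extends to an element of $N(Y)$ which restricts to zero on $Y\setminus F$.
\end{lemma}

\begin{proof}
Let $c$ be a cell of $U$ satisfying \eqref{eq:forbidden} for the index $j$. Clearly $\omega_F(c)=0$. All the facets of $c$ have the same first vertex as $c$, except the facet $c'$ obtained by deleting that vertex, if there is such a facet. Since $\Delta_j\ne\emptyset$, the deleted vertex belongs to some $\Delta_l$ with $l\le j$. The deletion therefore preserves $P_{j+1},\dots,P_n$ and replaces $P_j$ by a non-empty face of $\Delta_j$. So $c'$ is forbidden and $\omega(c')=0$. It follows that $(\delta\omega_F)(c)=g_F(c)\,(\delta\omega)(c)=0$, which proves $\omega_F\in N(U)$.

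The cochains $\omega_F$ on $U$ and $0$ on $Y\setminus F$ agree on $U\setminus F$. They define an element of $N^{\cU}(Y)$ for $\cU=\{U,Y\setminus F\}$, and this element lifts to $N(Y)$ by Proposition~\ref{prop:cochains}(a).
\end{proof}

By a \emph{family of supports} we mean a non-empty family $\Phi$ of closed subsets of $Y$ such that the union of any two members lies in the interior of some member. We denote by $N_\Phi(Y)$, or $N_\Phi$, the subcomplex of the $\omega\in N(Y)$ with $\supp\omega\subset F$ for some $F\in\Phi$.

\begin{proposition}\label{prop:supp}
Let $\Phi$ and $\Psi$ be families of supports in $Y$.
\begin{enumerate}[\rm (a)]
\item A cochain lies in $N_\Phi\cap N_\Psi$ if and only if its support is contained in some $F\cap G$, with $F\in\Phi$ and $G\in\Psi$. It lies in $N_\Phi+N_\Psi$ if and only if its support is contained in some $F\cup G$.
\item If an open set $U$ contains all the members of $\Phi$, the restriction $N_\Phi(Y)\to N_\Phi(U)$ is a quasi-isomorphism.
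\item Let $N'_\Phi$ be the complex of the cochains which restrict to zero on $Y\setminus F$ for some $F\in\Phi$. The inclusion $N'_\Phi\subset N_\Phi$ is a quasi-isomorphism, and there is an exact sequence
$$\cdots\to H^k(N_\Phi)\to\crH^k_{\ov p}(Y)\to\varinjlim_{F\in\Phi}\crH^k_{\ov p}(Y\setminus F)\to H^{k+1}(N_\Phi)\to\cdots$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Only the last ``if'' needs an argument. Suppose $\supp\omega\subset F\cup G$ and choose $F'\in\Phi$ with $F\subset\Int F'$. By \eqref{eq:cut}, we have $\omega_{F'}\in N_\Phi$ and $\omega-\omega_{F'}\in N_\Psi$.

(b) By \eqref{eq:J}, it suffices to show that $N_\Phi(Y)/J(Y)\to N_\Phi(U)/J(U)$ is bijective. It is injective because restriction to $U$ does not change a support contained in $U$. Given $\omega\in N_\Phi(U)$, choose $F\in\Phi$ with $\supp\omega\subset\Int F$. Then $\omega-\omega_F$ is locally zero by \eqref{eq:cut}, and $\omega_F$ extends to an element of $N_\Phi(Y)$ by Lemma~\ref{lem:cut}.

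(c) We claim that the restriction $\rho\colon N(Y)\to\varinjlim N(Y\setminus F)$ is onto. Given $\omega\in N(Y\setminus F)$, choose $F'\in\Phi$ with $F\subset\Int F'$ and put $G=Y\setminus\Int F'$. By Lemma~\ref{lem:cut}, $\omega_G$ extends to $Y$. It agrees with $\omega$ on $Y\setminus F'\subset\Int G$, which proves the claim.

The kernel of $\rho$ is $N'_\Phi$, while $N_\Phi$ is the preimage of the acyclic complex $\varinjlim J(Y\setminus F)$. So $N_\Phi/N'_\Phi$ is acyclic, and the long exact sequence of $\rho$ is the one stated.
\end{proof}

\subsection{Compact supports in a chart}

For an open subset $U$ of the pseudomanifold $X$, we set
$$A(U)=\{\omega\in N(X)\mid\supp\omega\text{ is a compact subset of }U\}.$$
By local compactness, the compact subsets of $U$ form a family of supports, and every compact subset of $U_1\cup U_2$ is the union of a compact subset of $U_1$ and a compact subset of $U_2$. Thus Proposition~\ref{prop:supp}(a) gives the exact sequence
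\begin{equation}\label{eq:MV}
0\to A(U_1\cap U_2)\to A(U_1)\oplus A(U_2)\to A(U_1\cup U_2)\to0,
\end{equation}
with maps $\omega\mapsto(\omega,-\omega)$ and $(\omega_1,\omega_2)\mapsto\omega_1+\omega_2$. Parts (b) and (c) of the same proposition give
\begin{equation}\label{eq:Hc}
H^*(A(U))\cong\crH^*_{\ov p,c}(U).
\end{equation}

\begin{proposition}\label{prop:local}
Let $V=\R^i\times\rc L$ be a chart of index $i<n$, with $W$ and $p$ as in \eqref{eq:chart}. Then $H^k(A(V))=0$ for $k\le i+p+1$, and $H^k(A(W))\to H^k(A(V))$ is an isomorphism for $k\ge i+p+2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:supp}(b), we may suppose $X=V$. Let $x_1,\dots,x_i$ be the coordinates of $\R^i$, and let $x_0=\log t$, with values in $[-\infty,\infty[$. For a subset $I$ of $\{\pm x_0,\dots,\pm x_i\}$, the closed sets
$$F_{I,r}=\{y\in V\mid f(y)\le r\text{ for all }f\in I\},\qquad r\ge0,$$
form a family of supports. Let $N_I\subset N(V)$ be the associated complex. Then $N_\emptyset=N(V)$ and, since $L$ is compact,
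$$A(V)=N_{\{x_0,\pm x_1,\dots,\pm x_i\}},\qquad A(W)=N_{\{\pm x_0,\pm x_1,\dots,\pm x_i\}}.$$
If $I$ contains neither $x_a$ nor $-x_a$, Proposition~\ref{prop:supp}(a) gives an exact sequence
\begin{equation}\label{eq:half}
0\to N_{I\cup\{\pm x_a\}}\to N_{I\cup\{x_a\}}\oplus N_{I\cup\{-x_a\}}\to N_I\to0.
\end{equation}

\smallskip
$\bullet$ \emph{The summands of the middle term are acyclic, except possibly $N_{I\cup\{x_0\}}$.}
Let $f=\pm x_a$, with $f\ne x_0$, and fix $r$. Let $h_s$ replace the coordinate $f$ by $(1-s)f+s\max(f,r+1)$, leaving the other coordinates and the point of $L$ unchanged. When $f=-x_0$, this homotopy is stationary near $t=0$. So in all cases it is continuous and keeps each point in its stratum. It preserves the functions of $I$ and does not decrease $f$, hence it preserves $O=V\setminus F_{I\cup\{f\},r}$. Also $h_1(V)\subset O$. By Proposition~\ref{prop:cochains}(b), the map $\crH^*_{\ov p}(V)\to\crH^*_{\ov p}(O)$ is an isomorphism. As this holds for every $r$, Proposition~\ref{prop:supp}(c) shows that $N_{I\cup\{f\}}$ is acyclic.

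\smallskip
$\bullet$ \emph{The coordinates $x_1,\dots,x_i$.}
For $a\ge1$, the connecting map of \eqref{eq:half} is therefore an isomorphism $H^{k-1}(N_I)\cong H^k(N_{I\cup\{\pm x_a\}})$, natural for the inclusions between the complexes $N_I$. Applying it $i$ times identifies $H^k(A(W))\to H^k(A(V))$ with
$$H^j(N_{\{\pm x_0\}})\to H^j(N_{\{x_0\}}),\qquad j=k-i.$$

\smallskip
$\bullet$ \emph{The coordinate $x_0$.}
For $a=0$ and $I=\emptyset$, the sequence \eqref{eq:half} gives the exact sequence
$$\crH^{j-1}_{\ov p}(V)\to H^j(N_{\{\pm x_0\}})\to H^j(N_{\{x_0\}})\to\crH^j_{\ov p}(V).$$
If $j\ge p+2$, the outer terms vanish by Proposition~\ref{prop:cochains}(c), so the middle map is an isomorphism.

If $j\le p+1$, the same proposition shows that $\crH^*_{\ov p}(V)\to\crH^*_{\ov p}(\{x_0>r\})$ is onto in degree $j-1$ and injective in degree $j$, for every $r$. Hence $H^j(N_{\{x_0\}})=0$ by Proposition~\ref{prop:supp}(c).
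\end{proof}

\section{Poincar\'e duality. Theorem \ref{thm:dual}}\label{sec:dual}

From now on, $(X,\ov p)$ is a perverse pseudomanifold of dimension $n$ which is \emph{oriented}, meaning that its regular part is an $R$-oriented manifold.

\subsection{The fundamental class and the duality map}

\begin{proposition}[{\cite[Section 5]{FM}, \cite[Theorem 8.1.18]{Fr}}]\label{prop:fund}
The orientation determines a \emph{fundamental class} $\Gamma_K\in\gH^{\ov0}_n(X,X\setminus K)$ for each compact $K\subset X$. If $K\subset K'$, then $\Gamma_{K'}$ restricts to $\Gamma_K$. These classes are natural for inclusions of open subsets, and in the regular part they are the usual orientation classes.
\end{proposition}

Paracompactness plays no role here. Indeed, $K$ has a $\sigma$-compact, hence paracompact, open neighborhood, and $\Gamma_K$ can be defined there.

The map $\cD$ of the Main Theorem is given by $\cD[\omega]=[\omega\cap\gamma]$, where $\omega$ restricts to zero on $X\setminus K$ and $\gamma\in\gC^{\ov0}_n(X)$ represents $\Gamma_K$. To extend it to the complexes $A(U)$, it is enough to subdivide $\gamma$.

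\begin{proposition}\label{prop:map}
Let $U\subset X$ be open and $\omega\in A(U)$. Let $\gamma$ represent $\Gamma_K$, for a compact set $K\supset\supp\omega$, and put $\gamma_m=\sd^m\gamma$. For all large $m$,
\begin{equation}\label{eq:chainmap}
\omega\cap\gamma_m\in\gC^{\ov p}_*(U)\qquad\text{and}\qquad\gd(\omega\cap\gamma_m)=\delta\omega\cap\gamma_m.
\end{equation}
The formula $\cD_U[\omega]=[\omega\cap\gamma_m]$, with $m$ large, defines homomorphisms
$$\cD_U\colon H^k(A(U))\to\gH^{\ov p}_{n-k}(U),$$
which are independent of the choices and commute with inclusions of open sets. Under \eqref{eq:Hc}, we have $\cD_X=\cD$.
\end{proposition}

\begin{proof}
The open sets on which $\omega$ restricts to zero cover $X\setminus\supp\omega$. Together with $U$, they cover $X$. By Propositions \ref{prop:chains}(a) and \ref{prop:cap}, the following holds for each $\xi\in\gC^{\ov0}_*(X)$ and all large $m$:
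\begin{itemize}
\item[$(*)$] the chains $\omega\cap\sd^m\xi$ and $\omega\cap T\sd^m\xi$ belong to $\gC^{\ov p}_*(U)$, and they are zero if $\xi$ lies in $X\setminus K$.
\end{itemize}
Since $\gd\gamma$ lies in $X\setminus K$, this and \eqref{eq:leibniz} give \eqref{eq:chainmap}.

Now let $\omega$ be a cocycle. Any other representative of $\Gamma_K$ has the form $\gamma'=\gamma+\gd\alpha+\beta$, with $\beta$ in $X\setminus K$. We have
$$\gamma_m-\gamma_{m+1}=\gd(T\sd^m\gamma)+T\sd^m\gd\gamma,\qquad
\gamma'_m-\gamma_m=\gd(\sd^m\alpha)+\sd^m\beta.$$
By $(*)$ and \eqref{eq:leibniz}, the cap product of $\omega$ with either right-hand side is a boundary in $\gC^{\ov p}_*(U)$ when $m$ is large. So $[\omega\cap\gamma_m]$ depends neither on $m$ nor on $\gamma$. It does not depend on $K$, because a representative of $\Gamma_{K'}$ represents $\Gamma_K$ when $K\subset K'$. We may thus use the same $K$, $\gamma$ and $m$ for any finite set of cochains. Linearity and naturality follow, and \eqref{eq:chainmap} shows that coboundaries are sent to zero.

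Finally, if $U=X$ and $\omega$ restricts to zero on $X\setminus K$, then $(*)$ holds for all $m\ge0$. We can take $m=0$, so $\cD_X=\cD$.
\end{proof}

\subsection{The main theorem}

The Main Theorem is the case $U=X$ of the next statement.

\begin{theorem}\label{thm:dual}
For every open subset $U$ of $X$ and every $k$, the map $\cD_U\colon H^k(A(U))\to\gH^{\ov p}_{n-k}(U)$ is an isomorphism.
\end{theorem}

Call an open set $U$ \emph{good} if $\cD_U$ is an isomorphism in all degrees. The empty set is good, since $A(\emptyset)=J(X)$ is acyclic.

\begin{lemma}\label{lem:union}
Let $\cB$ be a family of good open sets which is closed under pairwise intersections. Then every union of members of $\cB$ is good.
\end{lemma}

\begin{proof}
For open sets $U_1$ and $U_2$, the maps $\cD_U$ send the long exact sequence of \eqref{eq:MV} to the Mayer--Vietoris sequence of Proposition~\ref{prop:chains}(b). By naturality, only the connecting maps need checking. Let $\omega_1+\omega_2$ be a cocycle, with $\omega_1\in A(U_1)$ and $\omega_2\in A(U_2)$. Choose $\gamma_m$ for which \eqref{eq:chainmap} holds for both cochains, with $m$ large. The homology connecting map sends $[\omega_1\cap\gamma_m+\omega_2\cap\gamma_m]$ to
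$$[\gd(\omega_1\cap\gamma_m)]=[\delta\omega_1\cap\gamma_m]=\cD_{U_1\cap U_2}[\delta\omega_1],$$
and $[\delta\omega_1]$ is the image of $[\omega_1+\omega_2]$ under the cohomology connecting map. By the five lemma, $U_1\cup U_2$ is good whenever $U_1$, $U_2$ and $U_1\cap U_2$ are.

A union of $s$ members of $\cB$ is then good by induction on $s$, because $(U_1\cup\dots\cup U_{s-1})\cap U_s$ is a union of $s-1$ members. An arbitrary union is a directed union of finite ones. By compactness of supports, $A(-)$ and $\gC^{\ov p}_*(-)$ take directed unions to directed unions, and homology commutes with these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We prove by descending induction on $i$ that every open subset of $X\setminus X_{i-1}$ is good. For $i=n+1$ there is only the empty set, and the case $i=0$ is the theorem. Let $0\le i\le n$, and suppose that all the open subsets of $X\setminus X_i$ are good.

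\smallskip
$\bullet$ \emph{Every chart $V$ of index $i$ is good.}
If $i=n$, we may choose $K$ and $\gamma$ inside $V\cong\R^n$. Then \eqref{eq:Hc} identifies $\cD_V$ with the usual cap product $H^k_c(\R^n)\to H_{n-k}(\R^n)$. Both modules vanish for $k\ne n$. For $k=n$, the map is evaluation on a generator of $H_n(\R^n,\R^n\setminus K)\cong R$, with $K$ a closed ball, and this is an isomorphism.

If $i<n$, consider the commutative square
$$\begin{CD}
H^k(A(W))@>{\cD_W}>>\gH^{\ov p}_{n-k}(W)\\
@VVV @VVV\\
H^k(A(V))@>{\cD_V}>>\gH^{\ov p}_{n-k}(V).
\end{CD}$$
The top map is an isomorphism, since $W\subset X\setminus X_i$. By Propositions \ref{prop:local} and \ref{prop:chains}(c), both bottom modules vanish for $k\le i+p+1$, and both vertical maps are isomorphisms for $k\ge i+p+2$. So $V$ is good.

\smallskip
$\bullet$ \emph{Every open subset of such a chart $V=\R^i\times\rc L$ is good.}
Let $\cB$ consist of the open subsets of $V\setminus X_i$ and of the sets $B\times\rc_rL$, where $B\subset\R^i$ is a product of open intervals and $r>0$. The latter are charts of index $i$, so all the members of $\cB$ are good. This family is closed under pairwise intersections. As $L$ is compact, it is a basis of the topology of $V$. Lemma~\ref{lem:union} applies.

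\smallskip
$\bullet$ \emph{Every open subset of $X\setminus X_{i-1}$ is good.}
The open sets contained in $X\setminus X_i$ or in a chart of index $i$ are now known to be good. They are closed under pairwise intersections and form a basis of the topology of $X\setminus X_{i-1}$. A second application of Lemma~\ref{lem:union} completes the induction.
\end{proof}

\begin{remark}\label{rem:GM}
If $\ov p(S)\le\codim S-2$ for every singular stratum $S$, the tame complex is the ordinary complex of intersection chains \cite[Remark 3.9]{CSThom}. This holds for a Goresky--MacPherson perversity when there is no stratum of codimension one. We then obtain $\crH^k_{\ov p,c}(X;R)\cong H^{\ov p}_{n-k}(X;R)$, the form of the theorem given in the introduction of \cite{CST}.

With strata of codimension one, the target must be read as tame homology. For $X=[0,1]$, with the endpoints as singular strata, one has $\crH^0_{\ov0}(X)\cong R\cong\gH_1^{\ov0}(X)$, whereas $H_1^{\ov0}(X)=0$.
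\end{remark}

\end{document}
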